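# Convergence and Non-Convergence of the Max-SINR Algorithm for the MIMO Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Max-SINR algorithm of Gomadam, Cadambe and Jafar, a standard distributed beamforming method for the multiple-input, multiple-output (MIMO) interference channel. Its convergence is routinely observed in simulations, but has remained an open problem. We settle the problem by describing the iteration in terms of power gains. With one stream per user, a common power and at least two antennas per node, convergence is guaranteed if and only if every node takes part in at most one interference link. In particular, the algorithm always converges for two users. For three users with two antennas per node, it oscillates forever from almost every initialization on an explicit channel, and the oscillation survives small perturbations of the channel. For general networks, deciding convergence is PSPACE-hard, and finding an approximate fixed point by any method is PPAD-hard.

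## I. Introduction

Beamforming in an interference network is easiest to implement if every node can compute its filter from local measurements. The Max-SINR algorithm [2] achieves this through channel reciprocity. Each receiver chooses the filter that maximizes its signal-to-interference-plus-noise ratio (SINR). The direction of communication is then reversed, and each transmitter does the same. The two steps are repeated until the filters stop changing.

The two steps optimize different quantities, so it is not clear that the filters ever stop changing. This paper determines for which networks they must.

### A. Related Work

Two algorithms are introduced in [2]. The first minimizes the total interference leakage, which decreases in every step. For the second, Max-SINR, no such quantity is given. Its good performance and the lack of a convergence proof are discussed in [3], [4].

Guarantees have been obtained for modified algorithms. In [5], the individual SINRs are replaced by a single network-wide ratio. In [4], power control is added so that the sum rate becomes monotone. The weighted mean-square error method [6] is likewise an ascent method for a common objective. For the unmodified algorithm, [7] studies fixed points and local convergence at high signal-to-noise ratio (SNR). To our knowledge, neither a general convergence proof nor a counterexample has been given.

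Our starting point is the work of Wesemann and Fettweis [1] on asynchronous optimization with single-antenna receivers. Building on the power gain region of [8], they replace the beamformers by the received powers that they produce. The users are then coupled only through a few real numbers, and convergence follows by summing an ascent inequality. The Max-SINR algorithm is not considered in [1].

### B. Contributions

We apply the power gain description to both ends of every link. This gives the following results.

- If every node has at most one interference link, both steps ascend the same function of the power gains, and the beamformers converge (Theorem 1).
- For every other interference pattern, there is an open set of channels on which the algorithm fails from most initializations (Theorem 2). The underlying example reduces exactly to a recursion for one power gain.
- Power gains can carry a signal across a link in one direction only, so the algorithm can simulate logic circuits. This yields PSPACE-hardness of the convergence question (Theorem 3) and PPAD-hardness of finding a fixed point (Theorem 4).

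The common objective in Theorem 1 is elementary and may be known for two users. The step from ascent to convergence of the iterates is the standard Łojasiewicz argument [9]. Theorem 4 uses the Pure-Circuit problem of [10].

*Outline:* Section II gives the model and its power gain description. Section III characterizes convergence, and Section IV treats complexity. Section V illustrates the counterexample, and Section VI concludes. The longer proofs are in the appendices.

*Notation:* $(\cdot)^T$ and $(\cdot)^H$ denote the transpose and the Hermitian transpose, and $\|\cdot\|$ is the Euclidean or spectral norm. We write $e=(1,0,\ldots,0)^T$. Two-dimensional vectors are padded with zeros if there are more than two antennas.

## II. System Model and Power Gains

### A. System Model

There are $K$ users. Each consists of two *nodes*: a transmitter with $N_t$ antennas and a receiver with $N_r$ antennas. The channel from transmitter $l$ to receiver $k$ is $H_{kl}\in\mathbb C^{N_r\times N_t}$. User $k$ has a unit transmit vector $v_k$ and a unit receive vector $u_k$.

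**Assumption 1 (Streams and Powers).** Each user sends one stream. Every node transmits with the same power $P>0$, and the noise has unit variance.

One iteration of the Max-SINR algorithm consists of the *receive step*

$$u_k\leftarrow\frac{B_k^{-1}H_{kk}v_k}{\|B_k^{-1}H_{kk}v_k\|},\qquad B_k=I+P\sum_{l\ne k}H_{kl}v_lv_l^HH_{kl}^H,\tag{1}$$

for all $k$, followed by the *transmit step*

$$v_k\leftarrow\frac{C_k^{-1}H_{kk}^Hu_k}{\|C_k^{-1}H_{kk}^Hu_k\|},\qquad C_k=I+P\sum_{l\ne k}H_{lk}^Hu_lu_l^HH_{lk},\tag{2}$$

for all $k$. The vectors after $n$ iterations are denoted by $u(n)$ and $v(n)$.

A tuple $v$ is *admissible* if $H_{kk}v_k\ne0$ for all $k$. Starting from an admissible tuple, every step makes $u_k^HH_{kk}v_k$ real and positive, so all later steps are defined. A *random initialization* has independent vectors $v_k(0)$ that are uniform on the unit sphere.

**Definition 1 (Convergence).** The algorithm converges if all matrices $u_k(n)u_k(n)^H$ and $v_k(n)v_k(n)^H$ converge. Phase rotations therefore do not count as a failure.

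**Definition 2 (Interference Pattern).** A pattern is a set $E$ of pairs $(k,l)$ with $k\ne l$. A channel is *supported on* $E$ if $H_{kl}=0$ for all $k\ne l$ with $(k,l)\notin E$. The pattern is a *matching* if no two of its pairs share a receiver or a transmitter.

### B. Description by Power Gains

Collect the power gains $x_{kl}=P|u_k^HH_{kl}v_l|^2$ in a matrix. Steps (1) and (2) maximize, respectively,

$$\overrightarrow\Gamma_k=\frac{x_{kk}}{1+\sum_{l\ne k}x_{kl}}\quad\text{over }u_k,\qquad\overleftarrow\Gamma_k=\frac{x_{kk}}{1+\sum_{l\ne k}x_{lk}}\quad\text{over }v_k.\tag{3}$$

Thus a receiver responds to a row sum of the gain matrix, and a transmitter responds to a column sum.

For rank-one channels, the gains determine the whole iteration. Let $P=1$ and $H_{kl}=pq^T$ with real vectors $p,q$. This link adds $|q^Tv_l|^2pp^T$ to $B_k$ and $|p^Tu_k|^2qq^T$ to $C_l$. Each end therefore sees the other through one scalar.

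**Lemma 1 (Response of a Node).** Let $H_{kk}=ee^T$. Suppose that a node of user $k$ has the covariance matrix $I+\sum_it_ig_ig_i^T$, with $t_i\ge0$ and real $g_i=(\alpha_i,\beta_i)^T$. Then its updated vector is a nonzero multiple of

$$\Big(1+\sum_it_i\beta_i^2,\ -\sum_it_i\alpha_i\beta_i\Big)^T.\tag{4}$$

In particular, interference along $e$ does not affect the update.

*Proof.* The update is a multiple of the first column of the inverse covariance matrix. Vector (4) is the first column of the adjugate of its leading $2\times2$ block. ∎

## III. Convergence and the Interference Pattern

### A. Matchings

If each row and each column of the gain matrix contains at most one cross gain, the two products $\prod_k\overrightarrow\Gamma_k$ and $\prod_k\overleftarrow\Gamma_k$ coincide. Both steps then have a common objective.

**Theorem 1 (Convergence on Matchings).** Let the channel be supported on a matching. From every admissible initialization, $(u(n),v(n))$ converges to a fixed point of (1), (2).

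*Proof.* See Appendix A. ∎

### B. All Other Patterns

The smallest pattern that is not a matching has two links at one node. Let $K=3$ and $P=1$, and define the channel $H^\circ$ by

$$H_{kk}=ee^T,\qquad H_{12}=pq^T,\qquad H_{13}=ge^T,\qquad p=\binom{10}{1},\quad q=\binom{1}{1/30},\quad g=\binom{10}{-1}.\tag{5}$$

All other cross channels are zero. We track the three gains

$$a=|p^Tu_1|^2,\qquad y=|q^Tv_2|^2,\qquad s=|e^Tv_3|^2 .$$

By Lemma 1, the receive step makes $u_1$ a multiple of $(1+s+y,\,10(s-y))^T$. The transmit step makes $v_2$ a multiple of $(1+a/900,\,-a/30)^T$. The two steps therefore set

$$a=\frac{100(1+2s)^2}{(1+s+y)^2+100(s-y)^2},\qquad y=\psi(a):=\frac1{(1+a/900)^2+a^2/900}.\tag{6}$$

Transmitter 3 sees interference only along $e$, so $s=1$ after the first iteration. For $n\ge1$, we obtain the exact recursion

$$y(n+1)=F(y(n)),\qquad F(y)=\frac{D(y)^2}{(D(y)+1)^2+900},\qquad D(y)=(2+y)^2+100(1-y)^2.\tag{7}$$

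Note that $0\le y\le\|q\|^2<1.01$.

**Proposition 1 (Oscillation).** The map $F$ has a fixed point $y^*\in(0.5,0.51)$. For all sufficiently small $r>0$ and all $y\in[0,1.01]$,

$$y\le y^*-r\ \Rightarrow\ F(y)>y^*+r,\qquad y\ge y^*+r\ \Rightarrow\ F(y)<y^*-r.\tag{8}$$

Hence the algorithm does not converge on $H^\circ$ unless $y(1)=y^*$.

*Proof.* Write $F=h\circ D$ with $h(D)=D^2/((D+1)^2+900)$. Then

$$h'(D)=\frac{2D(D+901)}{((D+1)^2+900)^2}>0 .$$

We have $D(0.5)=31.25$ and $D(0.51)=30.3101$. These give $F(0.5)>0.503$ and $F(0.51)<0.489$, so $y^*$ exists.

On $[0.5,0.51]$, we have $D'=202y-196<-92$ and $h'(D)\ge2\cdot30\cdot931/1941^2>0.0148$. Thus $F'<-1.3$ there, which proves (8) at $y=y^*\pm r$.

The function $D$ decreases on $[0,0.51]$, so $F(y)\ge F(y^*-r)$ for $y\le y^*-r$. It is convex with $D(1.01)<10<D(y^*+r)$, so $F(y)\le F(y^*+r)$ on $[y^*+r,1.01]$. This proves (8).

If $y(1)\ne y^*$, choose $r\le|y(1)-y^*|$. Then $y(n)$ jumps across the interval $(y^*-r,y^*+r)$ in every iteration. ∎

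The next theorem shows that the failure does not depend on the zero links or the rank-one structure in (5).

**Theorem 2 (Robust Non-Convergence).** Let $N_t,N_r\ge2$ and $P>0$, and suppose that $E$ is not a matching. There is a channel supported on $E$ on which the algorithm fails to converge for almost every initialization. For each $\delta>0$, this channel has a neighborhood in the space of all channels with the following property. On every channel in the neighborhood, the algorithm with random initialization fails to converge with probability at least $1-\delta$.

*Proof.* See Appendix B. ∎

**Corollary 1 (Characterization).** Let $N_t,N_r\ge2$.

1. The algorithm converges for all channels supported on $E$ and all admissible initializations if and only if $E$ is a matching.
2. It always converges for $K\le2$.
3. For $K\ge3$, every $P>0$, independent Rayleigh fading and random initialization, it fails to converge with positive probability.

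*Proof.* Claim 1 combines Theorems 1 and 2. For $K\le2$, every pattern is a matching. For $K\ge3$, the full pattern is not, and Rayleigh fading gives positive probability to every nonempty open set of channels. ∎

If $N_t=1$ or $N_r=1$, the nodes on one side have only one direction, and the other side settles in one step. Corollary 1 thus completes the classification under Assumption 1.

*Remark 1 (Update Order and Direct Gains).* Once transmitter 3 has been updated, only receiver 1 and transmitter 2 interact in (5). Any order of single-node updates that visits both infinitely often therefore produces the same recursion. Moreover, multiplying $H_{kk}$ by a positive number does not change (1) or (2). The example thus persists when the direct links are arbitrarily stronger than the cross links.

## IV. Computational Complexity

In this section, $N_t=N_r=2$, $P=1$, and all direct channels equal $ee^T$. The *level* of a node with vector $w$ is the power gain $S=|e^Tw|^2$.

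Let $X$ and $Y$ be nodes of different users, one a transmitter and the other a receiver. A *wire* from $X$ to $Y$ with vector $g=(\alpha,\beta)^T$ is the cross channel $ge^T$ if $Y$ is the receiver, and $eg^T$ if $Y$ is the transmitter.

At $X$, a wire causes interference along $e$, which has no effect by Lemma 1. At $Y$, it adds $S_Xgg^T$ to the covariance matrix. A node with incoming wires from nodes $X_i$ is therefore updated to the level

$$S_Y=\frac1{1+z^2},\qquad z=\frac{\sum_iS_{X_i}\alpha_i\beta_i}{1+\sum_iS_{X_i}\beta_i^2}.\tag{9}$$

Although the channel is reciprocal, a wire carries information in one direction only. This allows us to build circuits.

**Theorem 3 (Deciding Convergence).** Given rational channels and rational initial directions, it is PSPACE-hard to decide whether the algorithm converges. This holds for $2\times2$ channels drawn from a fixed finite set of real matrices.

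Unless P = PSPACE, there is consequently no polynomial-time test for convergence of a given run. One may still hope to reach a fixed point by damping or by some other method. Call an admissible tuple $v$ an *$\varepsilon$-fixed point* if its successor $v^+$ under (1), (2) satisfies $\|v_k^+v_k^{+H}-v_kv_k^H\|\le\varepsilon$ for all $k$.

**Theorem 4 (Finding a Fixed Point).** There is an absolute constant $\varepsilon>0$ for which finding an $\varepsilon$-fixed point is PPAD-hard. This holds for networks in which an exact fixed point exists and the $2\times2$ channels are drawn from a fixed finite set of rational matrices.

*Proof of Theorems 3 and 4.* See Appendix C. ∎

## V. Numerical Illustration

We start the algorithm on $H^\circ$ from the matched beamformers $v_k(0)=e$. Then (7) holds from $n=0$, with $y(0)=1$. User 2 receives no interference, so its SINR is $|e^Tv_2|^2$. Evaluating (6) and (7) gives the following rounded values.

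| $n$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $y(n)$ | 0.081 | 0.880 | 0.093 | 0.875 | 0.095 | 0.874 |
| SINR of user 2 | 0.100 | 0.900 | 0.114 | 0.895 | 0.115 | 0.894 |

The SINR of user 2 changes by about 9 dB in every iteration.

The mechanism is a negative feedback loop. When transmitter 2 interferes strongly, the two interferers at receiver 1 balance, and $u_1$ stays close to $e$. This makes $a$ large, so transmitter 2 steers away. The balance is then lost, $u_1$ turns, $a$ becomes small, and transmitter 2 steers back.

## VI. Conclusion

The Max-SINR algorithm does not converge in general. For one stream per user, a common power and at least two antennas per node, matchings are exactly the interference patterns on which convergence is guaranteed. Beyond them, the algorithm can oscillate on open sets of channels, and its behavior is computationally hard to predict.

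The negative results also apply to the general algorithm of [2], which contains our setting as a special case. We have not decided the two-user case with several streams or unequal powers. We also give no numerical lower bound on the failure probability under Rayleigh fading, which may be small.

## Appendix A: Proof of Theorem 1

Let $b=1+P\sum_{k\ne l}\|H_{kl}\|^2$. Every covariance matrix in (1) and (2) lies between $I$ and $bI$.

**Lemma 2 (Ascent Property).** Let $I\preceq B\preceq bI$ and $f(w)=|w^Hh|^2/(w^HBw)$, and put $w^+=B^{-1}h/\|B^{-1}h\|$. If $\|w\|=1$ and $w^Hh$ is real and positive, then

$$\log f(w^+)-\log f(w)\ge\frac{\|w^+-w\|^2}{8b}.$$

*Proof.* Let $\hat w$ and $\hat w^+$ be the normalizations of $B^{1/2}w$ and $B^{-1/2}h$. Then $c=\hat w^H\hat w^+$ lies in $(0,1]$, and $f(w)/f(w^+)=c^2$. Hence

$$\log f(w^+)-\log f(w)\ge1-c^2\ge1-c=\tfrac12\|\hat w-\hat w^+\|^2 .$$

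The vectors $w$ and $w^+$ are the normalizations of $m=B^{-1/2}\hat w$ and $m^+=B^{-1/2}\hat w^+$. Therefore

$$\|w-w^+\|\le\frac{2\|m-m^+\|}{\|m\|}\le2\sqrt b\,\|\hat w-\hat w^+\| .$$

Combining the two bounds proves the lemma. ∎

Let $E$ be the matching, and define

$$\Phi=\sum_k\log x_{kk}-\sum_{(k,l)\in E}\log(1+x_{kl}).$$

Since $E$ is a matching, $\Phi=\sum_k\log\overrightarrow\Gamma_k=\sum_k\log\overleftarrow\Gamma_k$. Thus (1) maximizes $\Phi$ over $u$, and (2) maximizes it over $v$.

Extend $\Phi$ to nonzero vectors by normalizing each argument. As a function of the real and imaginary parts, it is real analytic wherever all $x_{kk}>0$.

Put $z(n)=(u(n),v(n))$ and $d_n=\|z(n+1)-z(n)\|$ for $n\ge1$. After each step, $u_k^HH_{kk}v_k>0$. Lemma 2 therefore applies to every later update and gives

$$\Phi(z(n+1))-\Phi(z(n))\ge d_n^2/(8b).\tag{10}$$

All points $z(n)$ and $(u(n+1),v(n))$ lie in the compact set of unit tuples with $\Phi\ge\Phi(z(1))$. On this set, the gains $x_{kk}$ are bounded away from zero, so $\nabla\Phi$ has a Lipschitz constant $L$. Optimality of the two steps gives $\nabla_v\Phi(z(n))=0$ and $\nabla_u\Phi(u(n+1),v(n))=0$. Consequently,

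$$\|\nabla\Phi(z(n))\|\le Ld_n.\tag{11}$$

If some $d_n$ is zero, the sequence is constant from then on. Otherwise, let $z^*$ be an accumulation point. By (10), the numbers $\Delta_n=\Phi(z^*)-\Phi(z(n))$ are positive and decrease to zero.

The Łojasiewicz gradient inequality for real analytic functions (see [9]) provides $\theta\in(0,1)$ and $c,\rho>0$ such that

$$|\Phi(z)-\Phi(z^*)|^\theta\le c\,\|\nabla\Phi(z)\|\quad\text{whenever }\|z-z^*\|<\rho .$$

If $z(n)$ lies in this ball, then concavity of $t\mapsto t^{1-\theta}$, (10) and (11) yield

$$\Delta_n^{1-\theta}-\Delta_{n+1}^{1-\theta}\ge(1-\theta)\Delta_n^{-\theta}(\Delta_n-\Delta_{n+1})\ge c'd_n,\qquad c'=\frac{1-\theta}{8bcL}.$$

Choose $n_0$ with $\|z(n_0)-z^*\|+\Delta_{n_0}^{1-\theta}/c'<\rho$. Summing the last inequality shows by induction that all later iterates remain in the ball and that $\sum_nd_n<\infty$. Hence $z(n)\to z^*$. Both steps are continuous at $z^*$, so $z^*$ is a fixed point. ∎

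## Appendix B: Proof of Theorem 2

We may absorb $\sqrt P$ into the channels and take $P=1$.

*Case 1: Two pairs of $E$ share a receiver.* Relabel the users so that $(1,2),(1,3)\in E$. Use $H^\circ$, where any further user has the direct channel $ee^T$ and no cross links.

Almost every initialization is admissible. By (6), the first value of $a$ is a nonconstant real analytic function of $v(0)$ on a connected product of spheres. Its level sets have measure zero. Since $\psi$ is strictly decreasing, $y(1)\ne y^*$ almost surely. Proposition 1 now proves the first claim.

Let $T_H$ denote one iteration on the channel $H$. It is jointly continuous in $(H,v)$ on the open set where $v$ is admissible for $H$.

On $H^\circ$, every iteration produces $|e^Tv_k|^2=1$ for $k\ne2$. Since $a\le\|p\|^2=101$, it also produces

$$|e^Tv_2|^2\ge(1+101^2/900)^{-1}>0.08 .$$

For $0<\eta<0.08$, the map $T_{H^\circ}$ therefore takes its values in the interior of the compact set

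$$\mathcal N=\{v:\ |e^Tv_2|^2\ge\eta,\ \ |e^Tv_k|^2\ge1-\eta\text{ for }k\ne2\}.$$

Here interiors are taken in the product of spheres. All tuples in $\mathcal N$ are admissible for $H^\circ$.

Fix $\delta>0$. Choose $r$ so small that (8) holds and that $|y(1)-y^*|>r$ with probability greater than $1-\delta$. Let $\mathcal G$ be a compact set of such admissible initializations with probability at least $1-\delta$. Define

$$\mathcal A=\{v\in\mathcal N:y\le y^*-r\},\qquad\mathcal B=\{v\in\mathcal N:y\ge y^*+r\}.$$

By (6), the next value of $y$ is a continuous function of $(y,s)$ that equals $F(y)$ at $s=1$. The conclusions of (8) are strict inequalities on compact intervals. Hence, for small $\eta$ and $H=H^\circ$,

$$T_H(\mathcal A)\subset\operatorname{int}\mathcal B,\qquad T_H(\mathcal B)\subset\operatorname{int}\mathcal A,\qquad T_H(\mathcal G)\subset\operatorname{int}\mathcal A\cup\operatorname{int}\mathcal B.\tag{12}$$

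Each inclusion maps a compact set into an open set. By joint continuity, admissibility and (12) persist for all $H$ near $H^\circ$. Every run that starts in $\mathcal G$ then alternates between $\mathcal A$ and $\mathcal B$. The gain $|q^Tv_2(n)|^2$ does not converge, so neither does $v_2(n)v_2(n)^H$.

*Case 2: Two pairs of $E$ share a transmitter.* Relabel so that $(2,1),(3,1)\in E$. Construct $H^\circ$ with $N_t$ and $N_r$ exchanged, and use its reciprocal channel $\tilde H_{lk}=(H^\circ_{kl})^H$.

After its first receive step, a run on any channel is a run on the reciprocal channel, with the roles of $u$ and $v$ exchanged and with initialization $u(1)$. On $\tilde H$, Lemma 1 shows that $u(1)$ lies in the interior of $\mathcal N$ and that

$$|q^Tu_2(1)|^2=\psi(|p^Tv_1(0)|^2).$$

This value differs from $y^*$ almost surely. The argument of Case 1 now applies, with the first receive step in place of the first iteration. ∎

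## Appendix C: Proofs of Theorems 3 and 4

Unless stated otherwise, every wire has the vector $g_0=(100,1/10)^T$. By (9), a node whose input levels sum to $t$ takes the level

$$\phi(t)=\left[1+\Big(\frac{10t}{1+t/100}\Big)^2\right]^{-1}.$$

This function is decreasing. With $z=10t/(1+t/100)$, we have $|\phi'|\le20z/(1+z^2)^2$. Direct evaluation gives

$$\begin{aligned}\phi&>0.9&&\text{and}\quad|\phi'|\le6&&\text{on }[0,0.03],\\ \phi&<0.0125&&\text{and}\quad|\phi'|\le0.03&&\text{on }[0.9,\infty).\end{aligned}\tag{13}$$

We read a level in $[0,0.015]$ as the bit 0 and a level in $[0.9,1]$ as the bit 1. By (13), a node with one or two incoming wires computes the NOR of its input bits.

Each node used below belongs to its own user, whose other node has no cross links. In all constructions, any two nodes are joined by at most one wire.

### A. Proof of Theorem 3

Take a polynomial-space Turing machine for a PSPACE-complete language, together with an input. Freeze the machine once it accepts, and add a bit that flips in every step until then. This gives a polynomial-size circuit for a map $f:\{0,1\}^m\to\{0,1\}^m$ and a string $\xi$. The orbit of $\xi$ reaches a fixed point of $f$ if and only if the machine accepts.

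Represent every bit together with its complement. By De Morgan's laws, $f$ is then computed by AND and OR gates with two inputs. Insert copy gates to arrange the circuit in layers $1,\ldots,d$ with $d\ge2$, and feed layer $d$ back as the input of layer 1. A gate with two identical inputs is treated as a copy gate.

Represent each gate by a transmitter, and connect it through new receivers.

- An OR or copy gate uses one receiver. It has wires from the inputs and a wire to the gate.
- An AND gate uses two receivers. Each has a wire from one input and a wire to the gate.

Two layers of NOR operations then compute the required function. One Max-SINR iteration thus updates all gates synchronously.

Initialize layer $d$ with the encoding of $\xi$, and the other layers with their values on input $\xi$. Use the direction $(1,0)^T$ for the bit 1 and $(1,10)^T$ for the bit 0. All remaining transmitters start at $e$. After $n$ iterations, layer $d$ encodes $f^{\lceil n/d\rceil}(\xi)$.

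If the machine does not accept, some level moves between the two bit ranges infinitely often. The algorithm does not converge.

If the machine accepts, all bits are eventually constant. From then on, give weight 1 to nodes with bit 1 and weight 14 to nodes with bit 0. Let $\Delta$ be the largest weighted change of a level in one step. By (13), the next step has the following effects.

- A node with bit 1 has only inputs with bit 0, so it changes by at most $6\cdot2\Delta/14=6\Delta/7$.
- A node with bit 0 has weighted change at most $14\cdot0.03\cdot2\Delta<6\Delta/7$.

The changes decay geometrically, so all levels converge. By (4), all directions converge as well. Hence the algorithm converges if and only if the machine accepts. ∎

### B. Proof of Theorem 4

We use the following result of [10]. An instance of *Pure-Circuit* consists of variables and gates. Each gate involves three distinct variables, and each variable is the output of exactly one gate. The task is to assign values in $\{0,1,\bot\}$ subject to two kinds of constraints.

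- A NOR gate has two inputs and one output. The output is 1 if both inputs are 0, and it is 0 if some input is 1.
- A PURIFY gate has one input and two outputs. At least one output is a bit. If the input is a bit, both outputs equal it.

This problem is PPAD-complete.

Represent each variable by a transmitter, and read every level outside the two bit ranges as $\bot$. Each gate output is produced by a chain of four nodes: a new receiver, a new transmitter, another new receiver, and the output transmitter. We first analyze the chains at an exact fixed point.

*PURIFY gate.* Let the input level be $S$. Use two chains, and give the first wire of the second chain the vector $2g_0$. The output levels are $\phi^4(S)$ and $\phi^4(4S)$, where $\phi^4$ is the fourth iterate of $\phi$. The successive levels along a chain with argument $t$ satisfy

$$\begin{aligned}t\le0.1:&\qquad\ge0.5,\quad<0.04,\quad>0.86,\quad<0.014;\\ t\ge0.4:&\qquad<0.06,\quad>0.73,\quad<0.02,\quad>0.96.\end{aligned}$$

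If $S\le0.1$, the first output is 0. If $S\ge0.1$, the second output is 1. If $S\le0.015$ or $S\ge0.9$, both outputs equal the input bit.

*NOR gate.* The first node of the chain has wires from both inputs. The third node has a wire with vector $(100,-1/10)^T$ from the second node. It also has a wire with vector $g_0$ from a new transmitter that has no inputs and hence has level 1. By (9), the third node applies the increasing function

$$\omega(S)=\left[1+\Big(\frac{10(1-S)}{1+(1+S)/100}\Big)^2\right]^{-1},\qquad0\le S\le1 .$$

We have $\omega(0.0125)<0.0125$, $\omega(0.98)>0.96$ and $\phi(0.0125)>0.98$. Together with (13), this gives the successive levels

$$\begin{aligned}\text{both inputs }0:&\qquad>0.9,\quad<0.0125,\quad<0.0125,\quad>0.98;\\ \text{some input }1:&\qquad<0.0125,\quad>0.98,\quad>0.96,\quad<0.0125.\end{aligned}$$

*Approximation.* At an $\varepsilon$-fixed point, define the receiver levels by one exact receive step. Each transmitter level then satisfies (9) up to an error of at most $\varepsilon$.

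There are only finitely many chain types, and each has four stages. Their input ranges are compact, and their output bounds $0.014$ and $0.96$ are strictly within the thresholds $0.015$ and $0.9$. By uniform continuity, all gate constraints remain valid for some $\varepsilon>0$ that does not depend on the instance. Every $\varepsilon$-fixed point thus yields a solution of Pure-Circuit.

Finally, by (9), one iteration induces a continuous map from the cube $[0,1]^K$ of transmitter levels into itself. Brouwer's theorem gives a fixed point of this map. Formula (4) turns it into real beamformers with positive first entries, which form an exact fixed point of (1), (2). ∎
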